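# A short proof that the covering monopole map is locally strongly proper

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Kato proved that the monopole map on the universal cover of a closed four-manifold is locally strongly proper whenever the Atiyah–Hitchin–Singer complex has closed range. We give a short proof. One integration by parts bounds the quadratic term of the curvature equation in $L^2_1$, without any information about the connection. The closed range hypothesis then bounds the connection in $L^2_2$, and a single inequality gives all higher derivatives. The proof uses no maximum principle, no $L^\infty$ estimate and no $L^p$ elliptic theory. It works for every Sobolev index $k\ge2$.

## 1. The theorem

Let $M$ be a closed oriented Riemannian four-manifold with a spin$^c$ structure. Let $X\to M$ be a Riemannian covering, for example the universal one. Identify $i\Lambda^+$ with the trace-free Hermitian endomorphisms of $S^+$, and put $\sigma(\Phi)=\Phi\otimes\Phi^*-\frac12|\Phi|^2$. Let $(A_0,\psi_0)$ be the lift to $X$ of a smooth solution, reducible or not, of the Seiberg–Witten equations on $M$:
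$$D_{A_0}\psi_0=0,\qquad F^+_{A_0}=\sigma(\psi_0).$$

Write $H^m=L^2_m(X)$ for the Sobolev spaces defined by the lifted metric and connections, and $\|\cdot\|_m$ for their norms. For compact $K\subset X$, let $H^m_K$ be the closure of the smooth sections supported in the interior of $K$. Let $\Pi$ be the $L^2$-orthogonal projection onto
$$\mathcal H=\{a\in L^2(i\Lambda^1): d^+a=0,\ d^*a=0\}.$$
This space of harmonic forms represents the reduced first $L^2$ cohomology. It may be infinite-dimensional.

Fix an integer $k\geq2$. The Atiyah–Hitchin–Singer (AHS) complex *has closed range* if both of the following maps have closed range:
$$H^{k+1}(\Lambda^0)\xrightarrow{\ d\ }H^k(\Lambda^1)\xrightarrow{\ d^+\ }H^{k-1}(\Lambda^+).$$

For $u=(\phi,a)\in H^k(S^+\oplus i\Lambda^1)$, put $A=A_0+a$ and $\Phi=\psi_0+\phi$. The *covering monopole map* is
$$\mu(u)=\big(D_A\Phi,\ F_A^+-\sigma(\Phi),\ d^*a,\ \Pi a\big)\ \in\ H^{k-1}(S^-\oplus i\Lambda^+\oplus i\Lambda^0)\oplus\mathcal H .$$

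**Theorem.** *Suppose that the AHS complex has closed range. Let $K\subset X$ be compact, and put $\mathcal A_K=H^k_K(S^+)\oplus H^k(i\Lambda^1)$.*

*(a) There are constants $C,N$ such that $\|u\|_k\le C(1+\|\mu(u)\|)^N$ for all $u\in\mathcal A_K$.*

*(b) If $u_n\in\mathcal A_K$ and $\mu(u_n)$ converges, then $u_n$ has a convergent subsequence.*

So on $\mathcal A_K$, and on each of its closed subsets, preimages of bounded sets are bounded and preimages of compact sets are compact. In Kato's terminology, $\mu$ is *locally strongly proper*. This is the main theorem of [6] (Theorem 1.1, made precise in Theorem 4.1). As there, only the spinor is required to have compact support. Section 5 checks the statement against each formulation in [6].

## 2. Earlier work and what is new

For closed manifolds, the corresponding result is due to Bauer and Furuta [2, Proposition 3.1], with $k>4$. They apply the maximum principle to $|\Phi|^2$. The resulting inequality contains $\|a\|_{L^\infty}$, which they bound in terms of $\|\Phi\|_{L^\infty}$ by an $L^p$ elliptic estimate with $p>4$. The same argument is still in use; see [10, Proposition 3.1]. Kronheimer and Mrowka [7, §5] treat compact manifolds by an energy identity instead. That identity reaches the critical norm $L^2_1$, and a further compactness argument is needed to pass it.

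For coverings, the only proof I know is Kato's, stated for $k\ge3$. It follows Bauer and Furuta, and obtains the a priori bound in four stages:

1. $L^p$ estimates for the AHS complex on the non-compact manifold $X$ [6, §3.5];
2. coupled $L^\infty$ estimates for $\phi$ and $a$ [6, §4.3];
3. a separate $L^2_1$ estimate [6, §4.4];
4. a regularity argument that treats $L^2_2$, $L^2_3$ and the higher norms in turn [6, §4.2].

The new contribution here is the proof. Stages 1–3 are replaced by one gauge-invariant inequality, Lemma 1, applied to the cut-off total spinor $\chi\Phi$. Its right side is bounded directly by $\mu(u)$, so the spinor estimate is no longer coupled to the connection. Its left side is an $L^2$ Sobolev bound, so the closed range hypothesis applies as it stands. Stage 4 is replaced by one inequality, (6), which is the same at every order. The case $k=2$ and the polynomial bound come at no extra cost.

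Several ideas are borrowed.

- LeBrun [8, §2] integrates the Weitzenböck formula with weight $|\Phi|^2$, for exact solutions on closed manifolds, to obtain curvature inequalities. Lemma 1 is an inhomogeneous version of his computation.
- Bounding $a$ in $L^2_2$ through $\nabla\sigma(\Phi)$ is a step in the usual compactness proof for the moduli space, where it comes after the $L^\infty$ bound [9, Chapter 5].
- The deduction of (b) from (a) is the usual compact perturbation argument; compare [2, §2] and [6, §4].

## 3. Three lemmas

We use the following standard facts, and no result of [2] or [6].

**(W)** The Weitzenböck formula is $D_A^*D_A=\nabla_A^*\nabla_A+\frac s4+\frac12F_A^+$, where $s$ is the scalar curvature [9, Chapter 5].

**(S)** The space $C_c^\infty$ is dense in $H^m$. There are continuous embeddings $H^1\subset L^p$ for $2\le p\le4$, and $H^2\subset L^6$. On sections supported in a fixed compact set, all of them except $H^1\subset L^4$ are compact.

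**(E)** For $P=D_{A_0}$ or $P=d^+\oplus d^*$, and $v\in H^{m+1}$, we have $\|v\|_{m+1}\le C(\|Pv\|_m+\|v\|_0)$.

**(J)** For the Hodge Laplacian $\Delta$, the operator $(1+\Delta)^{1/2}$ is an isomorphism $H^{m+1}\to H^m$. It commutes with $d$ and $*$, hence with $d^+$.

The inequalities in (S) and (E) follow by summing their local versions over the lifts of a finite cover of $M$ by balls. Fact (J) follows from the essential self-adjointness of $d+d^*$ and its elliptic estimate. See [1, 3, 4] for this linear theory, and [5] for the local statements.

The first lemma is the main point.

**Lemma 1.** *Let $A$ be any smooth connection and $\Psi$ a smooth, compactly supported section of $S^+$. Put $\eta=D_A\Psi$ and $\beta=F_A^+-\sigma(\Psi)$. Then, with a universal constant $C$,*
$$\int_X\big(|\nabla\sigma(\Psi)|^2+|\Psi|^6\big)\le C\int_{\operatorname{supp}\Psi}\big(|\eta|^3+|\beta|^3+|s|^3\big).$$

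*Proof.* Put $f=|\Psi|^2$. Pointwise,
$$\begin{aligned}
\operatorname{Re}\langle\nabla_A\Psi,\nabla_A(f\Psi)\rangle&=f|\nabla_A\Psi|^2+\tfrac12|df|^2,\\
\operatorname{Re}\langle D_A\Psi,D_A(f\Psi)\rangle&=f|\eta|^2+\operatorname{Re}\langle\eta,df\cdot\Psi\rangle\ \le\ \tfrac32f|\eta|^2+\tfrac12|df|^2,\\
\langle F_A^+\Psi,f\Psi\rangle&=\tfrac12f^3+f\langle\beta\Psi,\Psi\rangle .
\end{aligned}$$
Apply (W) to $\Psi$, pair with $f\Psi$, and integrate by parts. The terms $\frac12|df|^2$ cancel. Measuring $\beta$ in the operator norm, we are left with
$$\int\Big(f|\nabla_A\Psi|^2+\tfrac14f^3\Big)\le\int\Big(\tfrac32f|\eta|^2+\big(\tfrac12|\beta|+\tfrac14|s|\big)f^2\Big).$$
By Young's inequality, the right integrand is at most $\frac18f^3+C(|\eta|^3+|\beta|^3+|s|^3)$, and it vanishes off $\operatorname{supp}\Psi$. Absorb $\frac18f^3$ on the left.

Finally, $\nabla_A$ induces the Levi-Civita connection on $i\Lambda^+$, whatever $A$ is. The Leibniz rule therefore gives $|\nabla\sigma(\Psi)|^2\le Cf|\nabla_A\Psi|^2$. ∎

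The second lemma restates the hypothesis as an estimate.

**Lemma 2.** *If the AHS complex has closed range, then for $m\ge0$ and $a\in H^{m+1}(i\Lambda^1)$,*
$$\|a\|_{m+1}\le C\big(\|d^+a\|_m+\|d^*a\|_m+\|\Pi a\|_0\big).$$

*Proof.* By (E), it suffices to bound $\|a\|_0$. By (J), the maps $d:H^1\to L^2$ on functions and $d^+:H^1\to L^2$ on one-forms have closed range. Let $Z$ be the kernel of $d^+$ in $L^2$. Then $Z=d(H^1)\oplus\mathcal H$ orthogonally, so
$$a=dg+\Pi a+a',\qquad a'\perp Z.$$
By the open mapping theorem, we may choose $g$ with $\|g\|_1\le C\|dg\|_0$. Then $\|dg\|_0^2=\langle d^*a,g\rangle$ gives $\|dg\|_0\le C\|d^*a\|_0$.

Likewise, there is $b\in H^1$ with $d^+b=d^+a$ and $\|b\|_1\le C\|d^+a\|_0$. Since $a-b\in Z$, the form $a'$ is the projection of $b$ to $Z^\perp$. Hence $\|a'\|_0\le C\|d^+a\|_0$. ∎

In the third lemma, $vw$ denotes any parallel bilinear product, such as Clifford multiplication or the polarization of $\sigma$.

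**Lemma 3.** *For $m\ge0$,*
$$\|vw\|_m\le C\big(\|v\|_m\|w\|_m+\|v\|_{L^6}\|\nabla^mw\|_{L^3}+\|w\|_{L^6}\|\nabla^mv\|_{L^3}\big).$$

*Proof.* We must bound $|\nabla^iv|\,|\nabla^jw|$ in $L^2$ for $i+j\le m$. If $i,j<m$, put both factors in $L^4$ and use $H^1\subset L^4$. Otherwise $(i,j)$ is $(0,m)$ or $(m,0)$, and we use Hölder's inequality with $\frac16+\frac13=\frac12$. ∎

## 4. Proof of the theorem

Write $\mu(u)=(\xi,\omega,d^*a,\Pi a)$. Since $(A_0,\psi_0)$ is a solution,
$$D_{A_0}\phi=\xi-a\psi_0-a\phi,\tag{1}$$
$$d^+a=\omega+L\phi+\sigma(\phi).\tag{2}$$
Here $a\psi=(D_A-D_{A_0})\psi$ is a constant multiple of Clifford multiplication, and $L$ is the derivative of $\sigma$ at $\psi_0$. Because $\psi_0$ is lifted from $M$, the maps $L$ and $a\mapsto a\psi_0$ are bounded on every $H^m$.

By (S) and Lemma 3 with $m=k-1$, the map $\mu$ is continuous. It therefore suffices to prove (a) for smooth, compactly supported $u\in\mathcal A_K$. Put $R=\|\mu(u)\|$. Call a quantity *controlled* if it is at most $C(1+R)^N$, with $C$ and $N$ independent of $u$. Since $k\ge2$, the sections $\xi$, $\omega$ and $d^*a$ are controlled in $H^1\subset L^3$.

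**Step 1: $u$ is controlled in $L^2\cap L^6$.** Fix a real function $\chi\in C_c^\infty(X)$ equal to $1$ near $K$, and put
$$\Psi=\chi\Phi=\chi\psi_0+\phi .$$
Since $\Phi=\psi_0$ outside $K$,
$$D_A\Psi=\chi\xi+d\chi\cdot\psi_0,\qquad F_A^+-\sigma(\Psi)=\omega+(1-\chi^2)\sigma(\psi_0).\tag{3}$$
Both right sides are controlled in $L^3(\operatorname{supp}\chi)$. By Lemma 1, $\Psi$ is controlled in $L^6$ and $\nabla\sigma(\Psi)$ in $L^2$. As $\operatorname{supp}\chi$ has finite volume, $\phi$ is controlled in $L^2\cap L^6$ and $\sigma(\Psi)$ in $H^1$.

Since $F_A^+=\sigma(\psi_0)+d^+a$, the second equation in (3) reads
$$d^+a=\omega+\sigma(\Psi)-\chi^2\sigma(\psi_0).\tag{4}$$
So $d^+a$ is controlled in $H^1$. By Lemma 2, $a$ is controlled in $H^2\subset L^2\cap L^6$.

**Step 2: $u$ is controlled in $H^k$.** Let $0\le m\le k-1$. Apply (E) and Lemma 3 to (1) and (2):
$$\|u\|_{m+1}\le C\big(R+\|u\|_m+\|u\|_m^2+\|u\|_{L^6}\|\nabla^mu\|_{L^3}\big).\tag{5}$$
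By Hölder's inequality and $H^1\subset L^4$,
$$\|\nabla^mu\|_{L^3}\le\|\nabla^mu\|_{L^2}^{1/3}\|\nabla^mu\|_{L^4}^{2/3}\le C\|u\|_m^{1/3}\|u\|_{m+1}^{2/3}.$$
Insert this in (5), and absorb $\|u\|_{m+1}$ on the left by Young's inequality:
$$\|u\|_{m+1}\le C\big(R+\|u\|_m+\|u\|_m^2+\|u\|_{L^6}^3\|u\|_m\big).\tag{6}$$
Step 1 controls $\|u\|_0$ and $\|u\|_{L^6}$. Taking $m=0,\dots,k-1$ in (6) proves (a).

**Step 3: properness.** Let $u_n=(\phi_n,a_n)\in\mathcal A_K$, with $\mu(u_n)$ convergent. By (a), $u_n$ is bounded in $H^k$. By the compactness in (S), we may pass to a subsequence such that $\chi u_n$ converges in $H^{k-1}\cap L^6$ and $\nabla^{k-1}(\chi u_n)$ converges in $L^3$.

Now $\phi_n=\chi\phi_n$ and $a_n\phi_n=(\chi a_n)\phi_n$. So by Lemma 3, the sequences $\phi_n$, $a_n\phi_n$ and $\sigma(\phi_n)$ all converge in $H^{k-1}$. By (2) and Lemma 2, $a_n$ is Cauchy in $H^k$. By (1) and (E), $\phi_n$ is then Cauchy in $H^k$. This proves (b). ∎

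## 5. Kato's formulations

**Domains.** Theorem 4.1 of [6] concerns the slice $\{d^*a=0\}\subset\mathcal A_K$. Definition 1.1 of [6] concerns the subspace on which $a$ also lies in $H^k_K$. Both subspaces are closed, so (a) and (b) hold on them and on their closed balls. These are the two conditions that define strong properness. (The balls must be read as closed: the inclusion of an open ball is itself not proper.)

The Sobolev inner products of [6, §3.1] give the same harmonic projection $\Pi$, and all Sobolev norms are equivalent on $\mathcal H$.

**The displayed formula.** Our $\mu$ is the map defined in [6, §§2.4–2.5] and estimated in [6, §§4.2–4.4]. The display in Theorem 4.1 of the arXiv version has first component $D_A\phi$ instead of $D_A(\psi_0+\phi)$. That is, it omits $a\psi_0$ from (1). The two maps agree when $\psi_0=0$. The theorem also holds for this variant when $\psi_0\ne0$, and only Step 1 changes, as follows.

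Apply Lemma 1 to $\Psi=\phi$. Now $\eta=\xi$ and $\beta=\omega+\sigma(\psi_0)+L\phi$, so
$$\int\big(|\nabla\sigma(\phi)|^2+|\phi|^6\big)\le C(1+R^3)+C\int_K|\phi|^3 .$$
The last term is at most $\frac12\int|\phi|^6+C$. Hence $\phi$ is controlled in $L^2\cap L^6$ and $\sigma(\phi)$ in $H^1$.

By (2) and Lemma 2, $a$ is controlled in $H^1\subset L^4$. Then $D_{A_0}\phi=\xi-a\phi$ is controlled in $L^2$, so (E) controls $\phi$ in $H^1$. By (2) and Lemma 2 again, $a$ is controlled in $H^2\subset L^2\cap L^6$. Steps 2 and 3 apply unchanged.

## References

1. M. F. Atiyah, *Elliptic operators, discrete groups and von Neumann algebras*, Astérisque 32–33 (1976), 43–72.
2. S. Bauer and M. Furuta, *A stable cohomotopy refinement of Seiberg–Witten invariants: I*, Invent. Math. 155 (2004), 1–19; arXiv:math/0204340.
3. M. A. Shubin, *Spectral theory of elliptic operators on non-compact manifolds*, Astérisque 207 (1992), 35–108.
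4. J. Eichhorn, *Global Analysis on Open Manifolds*, Nova Science, 2007.
5. S. K. Donaldson and P. B. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990, Appendix.
6. T. Kato, *Covering-monopole map and higher degree in non-commutative geometry*, J. Noncommut. Geom. 15 (2021), 995–1071; arXiv:1606.02402. Numbering refers to the arXiv version.
7. P. B. Kronheimer and T. S. Mrowka, *Monopoles and Three-Manifolds*, Cambridge University Press, 2007.
8. C. LeBrun, *Ricci curvature, minimal volumes, and Seiberg–Witten theory*, Invent. Math. 145 (2001), 279–316; arXiv:math/0003068.
9. J. W. Morgan, *The Seiberg–Witten Equations and Applications to the Topology of Smooth Four-Manifolds*, Princeton University Press, 1996.
10. H. Wu, *$Pin^-(2)$ Bauer–Furuta invariants*, arXiv:2603.27842 (2026).
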